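\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Lt}{\widetilde{\mathcal{L}}}

\begin{document}

\title{Sharp Comparison of Alternating Gibbs Sampling and Local Sampling\\ in Restricted Boltzmann Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Restricted Boltzmann Machines (RBM) are usually sampled by Alternating Gibbs Sampling (AGS), which redraws one whole layer at a time. On several mean-field models, AGS is known to face the same free energy barriers as local sampling of the visible layer. We prove a comparison that holds at finite size, for arbitrary weights and fields, and for binary, rectified linear and Gaussian hidden units. For every observable, the correlation time in AGS steps is at least the correlation time in local sweeps, and at most one plus $C$ times that time. The constant $C$ depends only on the hidden potential and on two norms of the weight matrix $W$, and its growth as $\|W\|^2$ is optimal. For Gaussian hidden units and small weights per visible unit we obtain the optimal constant itself, $(\Lambda-1)/\log\Lambda$, where $\Lambda\le\|W\|^2$ is the largest expansion factor of the mean-field map. The Curie-Weiss model attains it, which gives the exact prefactor of the AGS relaxation time in that model. We also show that, in binary RBM with bounded $\|W\|$, additional sweeps in the latent space gain only a constant factor.
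\end{abstract}

\maketitle

\section{Introduction}

Monte Carlo methods that change one variable at a time \cite{metropolis} become slow when the target distribution has several well-separated states. Updating many variables at once is a natural remedy, and Restricted Boltzmann Machines (RBM) \cite{rbm} come with such an update. Their visible units are independent given the hidden units, and conversely, so the two layers can be redrawn in turn. This procedure is called Alternating Gibbs Sampling (AGS).

Roussel, Cocco and Monasson \cite{rcm} asked whether AGS outperforms Metropolis-Hastings (MH) sampling of the visible marginal. They computed the most likely transition paths in the Curie-Weiss model, the Hopfield model at vanishing load and a family of structured mean-field models. In each case the two transition times agree to leading exponential order in the number $N$ of visible units. This leaves room for any subexponential factor between the algorithms. It also leaves open the case of machines without a mean-field description.

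Rigorous mixing times for AGS are known for weak couplings \cite{tosh}, uniform couplings \cite{kwon} and positive couplings \cite{feng}. Guo, Kara and Zhang \cite{gkz} bounded the relaxation time of AGS by that of single-unit updates of both layers, but their bound loses a factor equal to the number of units when time is counted in sweeps. More is known for Gaussian hidden units, for which AGS is the proximal sampler \cite{lst} of an Ising model. A spectral gap for this sampler implies one for Glauber dynamics, by an argument familiar from localization methods \cite{ekz,ce}. In the opposite direction, Genovese, Mikulincer and Piana \cite{gmp} recently transferred Poincar\'e and log-Sobolev inequalities from Glauber dynamics to the hidden marginal. This is the closest earlier work. It yields a size-independent comparison with AGS in the Gaussian case, at the cost of a factor exponential in $\|W\|^2$, where $W$ is the weight matrix.

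The purpose of this work is to determine how far apart the two dynamics can be. We compare their transition operators directly, which covers all relaxation modes and all observables. For all the usual hidden units, we show that the loss is of order $\|W\|^2$ when the weights of each visible unit have bounded norm, and that this order is optimal. For Gaussian hidden units with small weights per visible unit, the loss is at most $(\|W\|^2-1)/\log\|W\|^2$, and this value is attained. All results are proved analytically.

The paper is organized as follows. Section~\ref{sec:model} defines the model and the dynamics. Section~\ref{sec:main} establishes the comparison, first for general potentials and then for quadratic ones, and shows its optimality on bi-modal distributions. Section~\ref{sec:latent} deals with moves in the latent space, and Section~\ref{sec:conc} concludes. Auxiliary estimates are given in the appendices.

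\section{Model and sampling dynamics}\label{sec:model}

\subsection{Restricted Boltzmann Machines}

We consider $N$ visible spins $v_i=\pm1$ and $M$ hidden units $h_\mu$, with joint distribution
\begin{equation}
P(\bv,\bh)\propto\exp\Big(\sum_{i,\mu}W_{i\mu}v_ih_\mu+\sum_ib_iv_i-\sum_\mu\mathcal U_\mu(h_\mu)\Big).
\end{equation}
The fields $b_i$ and the weights $W\ne0$ are arbitrary. We write $\E$ for the average over $P$, $W_i\in\mathbb R^M$ for the $i$th row of $W$, and $|\cdot|$ for the Euclidean norm. The weights enter our bounds through the largest singular value $\|W\|$ and the largest row norm,
\begin{equation}
\delta=\max_i|W_i|\le\|W\| .
\end{equation}
We assume that, for some $\sigma>0$, one of the following conditions holds:
\begin{itemize}
\item[(B)] each $h_\mu$ takes its values in an interval of length $\sigma$;
\item[(C)] each function $\mathcal U_\mu(h)-h^2/(2\sigma^2)$ is convex, the value $+\infty$ being allowed.
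\end{itemize}
Condition (B) covers Bernoulli units ($\sigma=1$) and spins ($\sigma=2$). Condition (C) covers quadratic and rectified linear (ReLU) potentials. These are all the potentials considered in \cite{rcm}. We denote by $\Gamma_\mu(I)=\log\int dh\,e^{-\mathcal U_\mu(h)+hI}$ the cumulant generating function, with a sum in place of the integral for discrete units.

\subsection{Sampling dynamics and relaxation times}

Observables are functions $u(\bv)$, with scalar product $\langle u,u'\rangle=\E[uu']$. For symmetric operators, $X\preceq Y$ means that $\langle u,Xu\rangle\le\langle u,Yu\rangle$ for all $u$.

One step of AGS draws $\bh$ given $\bv$, then a new $\bv$ given $\bh$. Its transition operator is
\begin{equation}
\A u=\E[g|\bv],\qquad g(\bh)=\E[u|\bh].
\end{equation}
It is symmetric, and
\begin{equation}\label{formA}
\langle u,\A u\rangle=\E g^2,\qquad \langle u,(1-\A)u\rangle=\E\Var(u|\bh).
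\end{equation}

Local sampling flips spin $i$ at rate $c_i(\bv)$. Writing $\bv^i$ for the flipped configuration, the evolution operator is $e^{-t\Lc}$, with
\begin{equation}
\Lc u(\bv)=\sum_ic_i(\bv)\,[u(\bv)-u(\bv^i)] .
\end{equation}
The MH rule, $c_i=\min(1,P(\bv^i)/P(\bv))$, defines $\Lc_{\rm MH}$. The Glauber rule, $c_i=P(\bv^i)/(P(\bv)+P(\bv^i))$, defines $\Lc_G$. One unit of time is one sweep, that is, $N$ attempted flips on average. The symbol $\Lc$ stands for either operator. Detailed balance gives
\begin{equation}\label{formL}
\langle u,\Lc u\rangle=\sum_{\bv,i}P(\bv)\,c_i(\bv)\,[u(\bv)-u(\bv^i)]_+^2 ,
\end{equation}
where $[x]_+=\max(x,0)$. In particular $\Lc_G\preceq\Lc_{\rm MH}\preceq2\Lc_G$, and $\langle u,\Lc_Gu\rangle=\sum_i\E\Var(u|\bv_{\neg i})$, where $\bv_{\neg i}$ denotes all spins but $v_i$.

We call $1=\lambda_0>\lambda_1\ge\dots\ge0$ the eigenvalues of $\A$, and $0=\gamma_0<\gamma_1\le\dots$ those of $\Lc$. The relaxation times are $1/(1-\lambda_1)$ and $1/\gamma_1$. An observable with zero mean and unit variance has integrated correlation times
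\begin{equation}
\tau_{\A}(u)=\sum_{t\ge0}\langle u,\A^tu\rangle=\langle u,(1-\A)^{-1}u\rangle,\qquad
\tau_{\Lc}(u)=\int_0^\infty\!dt\,\langle u,e^{-t\Lc}u\rangle=\langle u,\Lc^{-1}u\rangle .
\end{equation}

\section{Alternating Gibbs Sampling versus local sampling}\label{sec:main}

\subsection{Case of general hidden potentials}\label{sec:general}

We prove in this section that every RBM satisfying (B) or (C) obeys
\begin{equation}\label{main1}
\boxed{\ \frac{\Lc}{C+\Lc}\ \preceq\ 1-\A\ \preceq\ \Lc\ ,\qquad C=4\sigma^2\|W\|^2e^{4\sigma^2\delta^2}.\ }
\end{equation}
The min-max principle, and the fact that inversion reverses the order of positive operators, then give for all $k$ and $u$
\begin{equation}\label{cons1}
\frac{\gamma_k}{C+\gamma_k}\le1-\lambda_k\le\gamma_k,\qquad
\tau_\Lc(u)\le\tau_\A(u)\le1+C\,\tau_\Lc(u).
\end{equation}

\subsubsection{Upper bound}

This half of Eq.~(\ref{main1}) is the known decomposition argument \cite{ekz,ce}. Given $\bh$ the spins are independent, so the Efron-Stein inequality applies. Removing the conditioning on $\bh$ can only increase an average conditional variance. Hence
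\begin{equation}
\E\Var(u|\bh)\le\sum_i\E\Var(u|\bv_{\neg i},\bh)\le\sum_i\E\Var(u|\bv_{\neg i})\le\langle u,\Lc u\rangle .
\end{equation}

\subsubsection{Response to a spin flip}

The lower bound rests on the fact that averaging over the hidden layer produces functions that vary slowly under spin flips. Let $g(\bh)$ be bounded between two positive constants, and let $\varphi=\E[g|\bv]$. Fix $\bv$, and consider the distributions $p=P(\cdot|\bv)$ and $q=g\,p/\varphi(\bv)$ of the hidden layer. We claim that
\begin{equation}\label{key}
\sum_i\Big[\log\frac{\varphi(\bv)}{\varphi(\bv^i)}\Big]_+^2\le2C\,\mathrm{KL}(q\|p),
\end{equation}
where $\mathrm{KL}$ is the relative entropy.

Set $\alpha_i=-2v_iW_i$, and introduce the likelihood ratio
\begin{equation}
\ell_i(\bh)=\frac{P(\bh|\bv^i)}{P(\bh|\bv)}=\frac{e^{\alpha_i\cdot\bh}}{\E_p\,e^{\alpha_i\cdot\bh}},\qquad\text{so that}\qquad\frac{\varphi(\bv^i)}{\varphi(\bv)}=\E_q\,\ell_i .
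\end{equation}
We use two facts recalled in Appendix~\ref{app:transport}. First, $\Gamma_\mu''\le\sigma^2$. With $I_\mu=\sum_jW_{j\mu}v_j$, this gives
\begin{equation}\label{ell2}
\log\E_p\,\ell_i^2=\sum_\mu\big[\Gamma_\mu(I_\mu+2\alpha_{i\mu})-2\Gamma_\mu(I_\mu+\alpha_{i\mu})+\Gamma_\mu(I_\mu)\big]\le\sigma^2|\alpha_i|^2\le4\sigma^2\delta^2 .
\end{equation}
Second, there is a coupling of $\bh\sim p$ and $\bh'\sim q$ whose mean displacement $\mathbf d(\bh)=\E[\bh'-\bh|\bh]$ satisfies
\begin{equation}\label{transport}
\E_p|\mathbf d|^2\le2\sigma^2\,\mathrm{KL}(q\|p).
\end{equation}

We have $\ell_i(\bh')=\ell_i(\bh)e^{\alpha_i\cdot(\bh'-\bh)}$ and $\E_p\ell_i=1$. Jensen's inequality for the coupling reweighted by $\ell_i(\bh)$, followed by the Cauchy-Schwarz inequality, gives
\begin{equation}
-\log\E_q\,\ell_i\le-\E_p[\ell_i\,\alpha_i\cdot\mathbf d]\le\big(\E_p\,\ell_i^2\big)^{1/2}\big(\E_p(\alpha_i\cdot\mathbf d)^2\big)^{1/2}.
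\end{equation}
We square the positive part and sum over $i$. Since $\sum_i(\alpha_i\cdot\mathbf d)^2=4|W\mathbf d|^2\le4\|W\|^2|\mathbf d|^2$, Eqs.~(\ref{ell2}) and (\ref{transport}) prove Eq.~(\ref{key}).

\subsubsection{Lower bound}

Let now $g$ be any bounded function, and apply Eq.~(\ref{key}) to $1+tg$ with $t\to0^+$. The relative entropy is $\frac12t^2\Var(g|\bv)+O(t^3)$, hence $\sum_i[\varphi(\bv)-\varphi(\bv^i)]_+^2\le C\Var(g|\bv)$. As $c_i\le1$, Eq.~(\ref{formL}) yields
\begin{equation}\label{smooth}
\langle\varphi,\Lc\varphi\rangle\le C\,\E\Var(g|\bv)=C\,(\E g^2-\E\varphi^2).
\end{equation}
Choose $g=\E[u|\bh]$, so that $\varphi=\A u$, and put $H=1+\Lc/C$. By Eq.~(\ref{formA}), Eq.~(\ref{smooth}) reads $\langle\A u,H\A u\rangle\le\langle u,\A u\rangle$. The Cauchy-Schwarz inequality then gives
\begin{equation}
\langle u,\A u\rangle^2\le\langle u,H^{-1}u\rangle\,\langle\A u,H\A u\rangle\le\langle u,H^{-1}u\rangle\,\langle u,\A u\rangle .
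\end{equation}
Therefore $\A\preceq H^{-1}$, which completes the proof of Eq.~(\ref{main1}).

\subsubsection{Decay of the relative entropy}

The same estimate controls convergence far from equilibrium. A distribution with density $u$ relative to $P(\bv)$ has relative entropy $\Ent u=\E[u\log u]$, and its density after one AGS step is $\A u$. Let $\omega$ be the modified log-Sobolev constant of the local dynamics, the largest number such that $\omega\Ent u\le\langle u,\Lc\log u\rangle$ for all positive densities. Then
\begin{equation}\label{entropy}
\Ent(\A u)\le\frac{\Ent u}{1+\omega/(2C)} .
\end{equation}
To prove this, take $u>0$ and define $g$ and $\varphi$ as above. Detailed balance, the bounds $c_i\le1$ and $1-1/r\le\log r$, and Eq.~(\ref{key}) give
\begin{equation}
\omega\Ent\varphi\le\langle\varphi,\Lc\log\varphi\rangle\le\sum_{\bv,i}P(\bv)\varphi(\bv)\Big[\log\frac{\varphi(\bv)}{\varphi(\bv^i)}\Big]_+^2\le2C\,\big(\E[g\log g]-\Ent\varphi\big).
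\end{equation}
Jensen's inequality gives $\E[g\log g]\le\Ent u$, and Eq.~(\ref{entropy}) follows. It extends to $u\ge0$ by continuity.

By Pinsker's inequality, AGS started from any configuration is thus within total variation distance $\eta$ of equilibrium after
\begin{equation}
t\ge\Big(1+\frac{2C}{\omega}\Big)\log\frac{\log(1/\min_\bv P(\bv))}{2\eta^2}
\end{equation}
steps.

\subsection{Case of quadratic potentials}\label{sec:quad}

We now take $\mathcal U_\mu(h)=h^2/2$. The visible marginal is an Ising model with couplings $WW^\top$, and $P(\bh|\bv)$ is a Gaussian with mean $W^\top\bv$ and identity covariance. Given $\bh$, spin $i$ has mean and variance
\begin{equation}
m_i(\bh)=\tanh(b_i+W_i\cdot\bh),\qquad\chi_i(\bh)=1-m_i(\bh)^2 .
\end{equation}
Let $\chi$ be the diagonal matrix of the $\chi_i$. Without noise, an AGS step is the map $\bh\mapsto W^\top\mathbf m(\bh)$, whose Jacobian is $W^\top\chi W$. We define
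\begin{equation}
\Lambda=\sup_\bh\|W^\top\chi(\bh)W\|\le\|W\|^2,\qquad
\kappa(\Lambda)=\frac{\Lambda-1}{\log\Lambda},\qquad
\rho=\frac{\delta\,\|W\|}{4},
\end{equation}
with $\kappa(1)=1$. In mean-field models $\rho$ vanishes as $N\to\infty$.

It is convenient to use the local dynamics that draws $\bh$ given $\bv$ and then redraws a single spin given $\bh$. With $\partial_iu=\frac12(u|_{v_i=1}-u|_{v_i=-1})$, its generator is
\begin{equation}
\Lt u=\E[\mathcal Nu|\bv],\qquad\mathcal Nu=\sum_i(v_i-m_i)\,\partial_iu .
\end{equation}
It is symmetric, with $\langle u,\Lt u\rangle=\E\sum_i\chi_i(\partial_iu)^2$. Appendix~\ref{app:aux} shows that it is close to the Glauber generator:
\begin{equation}\label{aux}
e^{-\delta^2}\Lc_G\preceq\Lt\preceq\Lc_G .
\end{equation}

The main result of this section is that, for all $N$, $M$, $W$ and $b_i$,
\begin{equation}\label{main2}
\boxed{\ 1-\A\ \succeq\ (1-\rho)\Big[1-\exp\Big(-\frac{\Lt}{(1+\rho)\,\kappa(\Lambda)}\Big)\Big].\ }
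\end{equation}
In words, when $\rho$ is small one AGS step decorrelates every observable at least as well as local dynamics run for $1/\kappa(\Lambda)$ sweeps, up to corrections of order $\rho$.

\subsubsection{Interpolating dynamics}

We connect the identity to $\A$ by redrawing only a fraction of the spins. Following a continuous family of partial observations is in the spirit of localization schemes \cite{ce}, and the operator used here is the noise operator of Boolean analysis \cite{odonnell}.

Extend $u$ to a multilinear function on $[-1,1]^N$. For $0\le\epsilon\le1$, let
\begin{equation}
T_\epsilon u(\bv,\bh)=u\big((1-\epsilon)\bv+\epsilon\,\mathbf m(\bh)\big),\qquad\A_\epsilon u=\E[T_\epsilon u|\bv].
\end{equation}
The operator $T_\epsilon$ redraws each spin with probability $\epsilon$ at fixed $\bh$. Thus $\A_0=1$ and $\A_1=\A$.

At fixed $\bh$, the functions $e_Y=\prod_{i\in Y}(v_i-m_i)/\sqrt{\chi_i}$, with $Y\subseteq\{1,\dots,N\}$, form an orthonormal basis for $P(\bv|\bh)$. They satisfy
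\begin{equation}
\mathcal Ne_Y=|Y|\,e_Y,\qquad T_\epsilon e_Y=(1-\epsilon)^{|Y|}e_Y .
\end{equation}
Hence $0\preceq T_\epsilon\preceq1$, the operator $\A_\epsilon$ is symmetric, and $T_\epsilon$ commutes with multiplication by any function of $\bh$.

Write $u=\sum_Y\hat u_Y(\bh)\,e_Y$, and define the vector $\mathbf x$ by $x_i=\sqrt{\chi_i}\,\partial_iu=\sum_{Y\ni i}\hat u_Y\,e_{Y\setminus i}$. Then $\E|\mathbf x|^2=\langle u,\Lt u\rangle$, and
\begin{equation}\label{defD}
D\equiv-\frac{d}{d\epsilon}\langle u,\A_\epsilon u\rangle=\E\sum_{Y\neq\emptyset}|Y|(1-\epsilon)^{|Y|-1}\hat u_Y^2=\E[\mathbf x\cdot T_\epsilon\mathbf x].
\end{equation}
The same expansion gives $\E[\mathcal Nu\;T_\epsilon u]=(1-\epsilon)D$.

\subsubsection{Differential inequality}

The product of two conditional averages is the average of the product minus the covariance. Given $\bv$, the function $\mathcal Nu$ depends on $\bh$ only through the $m_i$. Therefore
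\begin{equation}\label{split}
\langle\Lt u,\A_\epsilon u\rangle=(1-\epsilon)D+\sum_i\E\big[\partial_iu\;\Cov(m_i,T_\epsilon u|\bv)\big].
\end{equation}
For the Gaussian distribution $P(\bh|\bv)$ we have the covariance identity $\Cov(F,F')=\E[R\nabla F\cdot\nabla F']$, where $R$ multiplies the Hermite component of degree $k$ by $1/(k+1)$. This is the Gaussian case of the Helffer-Sj\"ostrand formula \cite{hs}, and it is checked directly on Hermite polynomials. The gradients with respect to $\bh$ are
\begin{equation}
\nabla m_i=\chi_iW_i,\qquad\nabla T_\epsilon u=\epsilon\,W^\top\chi^{1/2}\,T_\epsilon\mathbf x .
\end{equation}
Setting $z_i=(R\chi_i-\chi_i)\,\partial_iu$ and $B=\chi^{1/2}WW^\top\chi^{1/2}$, Eq.~(\ref{split}) becomes the exact identity
\begin{equation}\label{identity}
\langle\Lt u,\A_\epsilon u\rangle=(1-\epsilon)D+\epsilon\,\E[\mathbf x\cdot B\,T_\epsilon\mathbf x]+\epsilon\,\E\big[\mathbf z\cdot WW^\top\chi^{1/2}\,T_\epsilon\mathbf x\big].
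\end{equation}

The matrix $B$ depends on $\bh$ only, so it commutes with $T_\epsilon$. Its norm is at most $\Lambda$. Consequently
\begin{equation}\label{commute}
\E[\mathbf x\cdot B\,T_\epsilon\mathbf x]=\E\big[T_\epsilon^{1/2}\mathbf x\cdot B\,T_\epsilon^{1/2}\mathbf x\big]\le\Lambda D .
\end{equation}
This commutation is what makes the final constant sharp.

We now bound the last term of Eq.~(\ref{identity}). On Hermite degree $k$, the operator $1-R$ acts as $k/(k+1)$, and $k^2/(k+1)^2\le k/4$. Moreover $|\nabla\chi_i|^2=4m_i^2\chi_i^2|W_i|^2\le\delta^2\chi_i$. Hence
\begin{equation}
\E[(R\chi_i-\chi_i)^2|\bv]\le\tfrac14\,\E\big[|\nabla\chi_i|^2\big|\bv\big]\le\tfrac14\,\delta^2\,\E[\chi_i|\bv],
\end{equation}
and $\E|\mathbf z|^2\le\frac14\delta^2\langle u,\Lt u\rangle$. We also have $\|WW^\top\chi^{1/2}\|\le\|W\|\sqrt\Lambda$, and $\E|T_\epsilon\mathbf x|^2\le D$ because $T_\epsilon^2\preceq T_\epsilon$. Let
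\begin{equation}
K(\epsilon)=1-\epsilon+\epsilon\Lambda .
\end{equation}
Since $\epsilon\sqrt\Lambda\le\sqrt K$, the last term of Eq.~(\ref{identity}) is at most
\begin{equation}
2\rho\sqrt{KD\,\langle u,\Lt u\rangle}\le\rho KD+\rho\,\langle u,\Lt u\rangle .
\end{equation}
Altogether, for every $u$,
\begin{equation}\label{diffineq}
\langle\Lt u,(\A_\epsilon-\rho)u\rangle\le(1+\rho)\,K(\epsilon)\,D .
\end{equation}

\subsubsection{Integration and consequences}

Define
\begin{equation}
Q_\epsilon=\A_\epsilon-\rho,\qquad\theta(\epsilon)=\int_0^\epsilon\frac{ds}{(1+\rho)K(s)},\qquad U_\epsilon=e^{\theta(\epsilon)\Lt/2}.
\end{equation}
By Eq.~(\ref{defD}), Eq.~(\ref{diffineq}) states that $Q_\epsilon'+\frac12\theta'(\Lt Q_\epsilon+Q_\epsilon\Lt)\preceq0$. Multiplying by $U_\epsilon$ on both sides gives $(U_\epsilon Q_\epsilon U_\epsilon)'\preceq0$. As $U_0Q_0U_0=1-\rho$, we obtain
\begin{equation}
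\A-\rho\preceq(1-\rho)\,e^{-\theta(1)\Lt}.
\end{equation}
Finally $\int_0^1ds/K(s)=1/\kappa(\Lambda)$, which proves Eq.~(\ref{main2}).

Assume $\rho<1$, and let $\kappa'=(1+\rho)\,e^{\delta^2}\kappa(\Lambda)$. Using Eq.~(\ref{aux}), the min-max principle and $1/(1-e^{-x})\le1+1/x$, we find for Glauber dynamics
\begin{equation}\label{cons2}
(1-\rho)\big(1-e^{-\gamma_k/\kappa'}\big)\le1-\lambda_k\le\gamma_k,\qquad
\tau_{\Lc_G}(u)\le\tau_\A(u)\le\frac{1+\kappa'\,\tau_{\Lc_G}(u)}{1-\rho}.
\end{equation}
In particular, consider a sequence of machines with bounded $\|W\|$ and $\delta\to0$. Every slow mode, meaning $\gamma_k\to0$, satisfies
\begin{equation}\label{ratio}
1\le\frac{\gamma_k}{1-\lambda_k}\le\kappa(\Lambda)+o(1).
\end{equation}

When $\rho$ is not small, the Gaussian structure still improves the constant of Eq.~(\ref{main1}). Let $\varphi=\E[g|\bv]$ with $g$ bounded. Since $\E[\mathcal N\varphi|\bh]=0$, we have $\langle\varphi,\Lt\varphi\rangle=-\E\Cov(\mathcal N\varphi,g|\bv)$. The Gaussian Poincar\'e inequality gives
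\begin{equation}
\E\Var(\mathcal N\varphi|\bv)\le\E|W^\top\chi\,\partial\varphi|^2\le\Lambda\,\langle\varphi,\Lt\varphi\rangle .
\end{equation}
By the Cauchy-Schwarz inequality, $\langle\varphi,\Lt\varphi\rangle\le\Lambda\,\E\Var(g|\bv)$. Thus Eq.~(\ref{smooth}), and hence Eq.~(\ref{main1}), holds for $\Lc_G$ with $C=\Lambda e^{\delta^2}$. This is never larger than the factor $\|W\|^2e^{\|W\|^2}$ in the transfer inequalities of \cite{gmp}.

\subsection{Case of bi-modal distributions}\label{sec:bimodal}

Three machines with a single hidden unit and zero fields show that these bounds are sharp. In this section $\gamma_1$ refers to Glauber dynamics, and $N\to\infty$ along even integers.

\subsubsection{Exact prefactor for the Curie-Weiss model}

Take a quadratic potential and $W_i=w/\sqrt N$, with $w>1$ fixed. Then $\Lambda=w^2$, $\delta=w/\sqrt N$ and $\rho\to0$. Let $m^*>0$ solve $m^*=\tanh(w^2m^*)$. The free energy barrier is $\Delta f=\log\cosh(w^2m^*)-\frac12(wm^*)^2>0$.

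Put $a=\sqrt{w^2-1}$ and $X=\sum_iv_i/\sqrt N$. Let $\E_0$ be the uniform average over spins, and $\phi$ the standard Gaussian density. Laplace's method gives the partition function
\begin{equation}\label{ZN}
Z_N=\E_0\,e^{w^2X^2/2}=\int dh\,\phi(h)\cosh^N\!\Big(\frac{wh}{\sqrt N}\Big)=\frac{(2+o(1))\,e^{N\Delta f}}{\sqrt{1-w^2(1-m^{*2})}} .
\end{equation}
Appendices~\ref{app:test} and \ref{app:hardy} prove the one-sided estimates
\begin{equation}\label{onesided}
1-\lambda_1\le(1+o(1))\,\frac{2\log w^2}{\pi aZ_N},\qquad\gamma_1\ge(1-o(1))\,\frac{2a}{\pi Z_N}.
\end{equation}
The first one and Eq.~(\ref{cons2}) imply that $\gamma_1\to0$. Equation~(\ref{ratio}) then closes the chain of inequalities: up to factors $1+o(1)$,
\begin{equation}
\frac{2a}{\pi Z_N}\le\gamma_1\le\frac{a^2}{\log w^2}\,(1-\lambda_1)\le\frac{2a}{\pi Z_N}.
\end{equation}
All three are therefore asymptotic equalities, and
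\begin{equation}\label{EK}
\boxed{\ 1-\lambda_1=(1+o(1))\,\frac{\log w^2}{\pi}\sqrt{\frac{1-w^2(1-m^{*2})}{w^2-1}}\;e^{-N\Delta f},\qquad\frac{\gamma_1}{1-\lambda_1}\to\frac{w^2-1}{\log w^2}.\ }
\end{equation}

The exponential factor is the one found in \cite{rcm}. The asymptotics of $\gamma_1$ is classical \cite{gwl}, and prefactors for one-dimensional maps with Gaussian noise were derived in \cite{reimann}. To our knowledge the prefactor for AGS is new.

Equation~(\ref{EK}) shows that $\kappa(\Lambda)$ cannot be reduced for any $\Lambda>1$. The Curie-Weiss model is thus asymptotically the worst case for AGS among all machines covered by Eq.~(\ref{ratio}) with the same $\Lambda$. Letting $w\to1$ shows that the inequality $1-\A\preceq\Lc_G$ cannot be improved by a constant factor either.

\subsubsection{Binary hidden unit}

Take now $h=\pm1$ and $W_i=\delta$, with $0<\delta\le1$ fixed, so that $\|W\|^2=N\delta^2$. This is the mean-field scaling of binary units used in \cite{rcm}. Let $p_s$ be the probability that $S=\sum_iv_i$ equals $s$.

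The hidden layer performs a two-state chain, with second eigenvalue $\lambda_1=\E\tanh^2(\delta S)$. Since $p_s\le p_0\cosh(\delta s)$,
\begin{equation}
1-\lambda_1\le p_0\sum_{s\text{ even}}\frac1{\cosh(\delta s)}\le\frac{4p_0}{1-e^{-2\delta}} .
\end{equation}
Appendix~\ref{app:hardy} gives $\gamma_1\ge Np_0(1-e^{-\delta})/5$ for large $N$. Hence
\begin{equation}
\frac{\gamma_1}{1-\lambda_1}\ge\frac{N\delta^2}{80}=\frac{\|W\|^2}{80}.
\end{equation}
Moreover $p_0$, and therefore $1-\lambda_1$, is exponentially small in $N$. Comparing with Eq.~(\ref{cons1}), the growth of $C$ as $\|W\|^2$ is optimal. On this model the two algorithms have the same barrier, yet AGS is slower by a factor of order $N$.

\subsubsection{Single visible unit}

The exponential dependence on $\delta^2$ is also needed. For $N=M=1$, a quadratic potential and $W=\delta$, the visible marginal is uniform and $\gamma_1=1$. The hidden marginal has density $\phi(h)\cosh(\delta h)\,e^{-\delta^2/2}$, so $1-\lambda_1=\E\cosh^{-2}(\delta h)\le e^{-\delta^2/2}$. Any valid constant must then satisfy $C\ge e^{\delta^2/2}-1$.

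\subsection{Application to the Hopfield and structured models}

The Hopfield model corresponds to quadratic potentials and $W_{i\mu}=w\,\xi_i^\mu/\sqrt N$, with $\xi_i^\mu=\pm1$. Here $\delta^2=w^2M/N$. For independent unbiased patterns with $M/N\to\alpha$, the norm $\|W\|$ converges in probability to $w(1+\sqrt\alpha)$ \cite{ybk}. Both norms are unchanged by rotations of the hidden layer.

For any $M=o(N)$, Eq.~(\ref{ratio}) confines the ratio of the two relaxation times, for each slow mode, between $1$ and $\kappa(w^2)+o(1)$. For $\alpha>0$, Eq.~(\ref{cons1}) bounds this ratio by a constant depending only on $w$ and $\alpha$. This includes the retrieval and spin-glass phases at extensive load, which the path computation of \cite{rcm} does not reach.

In the structured models of \cite{rcm}, each spin is coupled to at most two hidden units with weight $w/\sqrt N$. Hence $\delta^2\le2w^2/N$ and $\|W\|^2\le2w^2$, whatever the overlaps. The ratio is asymptotically at most $\kappa(2w^2)$ for quadratic potentials, and it is bounded for ReLU potentials. For binary hidden units the weights are of order one, and the ratio is $O(N)$.

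\section{Alternating Gibbs Sampling and sweeps in the latent space}\label{sec:latent}

It was proposed in \cite{rcm} to insert, between the two halves of an AGS step, a sweep that redraws each $h_\mu$ from $P(h_\mu|\bh_{\neg\mu})$, in random order. We call $\A_{\rm lat}$ the resulting operator on visible observables. The gain can be exponential in $N$, as in the Curie-Weiss model. We show that no such gain is possible for binary units unless the weights are large.

Assume that $h_\mu=\pm1$, and let $\delta'\le\|W\|$ be the largest Euclidean norm of a column of $W$. Then
\begin{equation}\label{main3}
1-\A\ \preceq\ 1-\A_{\rm lat}\ \preceq\ (1+2C')(1-\A),\qquad C'=16\,\|W\|^2e^{16\delta'^2}.
\end{equation}

The proof uses a telescoping estimate for products of projections, of the kind found in \cite{gao}. Let $\Pi_\mu=\E[\,\cdot\,|\bh_{\neg\mu}]$ and $g=\E[u|\bh]$. Fix an order of the hidden units, relabel them accordingly, and put $g_0=g$ and $g_\mu=\Pi_\mu g_{\mu-1}$. The quantity $\langle u,(\A-\A_{\rm lat})u\rangle$ is the average over orders of
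\begin{equation}
\Delta=\E[g\,(g-g_M)]=\sum_\mu\E\big[(1-\Pi_\mu)g\;(1-\Pi_\mu)g_{\mu-1}\big].
\end{equation}
As the $\Pi_\mu$ are orthogonal projections, $\Delta\ge0$ and
\begin{equation}
\sum_\mu\E[(1-\Pi_\mu)g_{\mu-1}]^2=\E g^2-\E g_M^2=2\Delta-\E(g-g_M)^2\le2\Delta .
\end{equation}
The Cauchy-Schwarz inequality therefore gives $\Delta\le2\sum_\mu\E[(1-\Pi_\mu)g]^2$.

The last sum is the Glauber form of $g$ for the hidden marginal. Apply Eq.~(\ref{smooth}) with the two layers exchanged and $\sigma=2$. It bounds this sum by $C'\,\E\Var(u|\bh)=C'\langle u,(1-\A)u\rangle$, which proves Eq.~(\ref{main3}).

Latent sweeps thus reduce every relaxation time and every correlation time by a factor at most $1+2C'$. In a binary RBM, an unbounded gain requires $\|W\|$ to diverge. A gain exponential in $N$, with $\|W\|$ polynomial in $N$, requires a hidden unit with $\sum_iW_{i\mu}^2$ at least of order $N$.

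\section{Conclusion}\label{sec:conc}

This work shows that the equivalence between AGS and local sampling is a general property of RBM with bounded weight norm. It holds at finite size, for all observables, and with no knowledge of the free energy landscape. Measured by correlation times, an AGS step is never worth more than a local sweep. It may be worth less, by a factor of order $\|W\|^2$ for binary hidden units, and by at most $(\Lambda-1)/\log\Lambda$ for Gaussian hidden units in the mean-field limit. Both factors are attained on bi-modal distributions. Any practical advantage of AGS in equilibrium sampling must therefore come from the cost of a step, which is easy to parallelize.

These results have some limits. First, the lower bounds on $1-\A$ weaken quickly when $\delta$ is large, as it may be in strongly trained machines, whereas the upper bound holds for all weights. Second, we treated binary visible units only. Third, the exact prefactor was obtained for the Curie-Weiss model alone. For other mean-field models with quadratic potentials, Eq.~(\ref{identity}) suggests that the ratio of relaxation times is $\kappa$ evaluated at the unstable eigenvalue of the mean-field map at the relevant saddle. We have not proved this.

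\appendix

\section{Variance and transport inequalities for the hidden layer}\label{app:transport}

The distribution $p=P(\cdot|\bv)$ is a product over hidden units, and $\Gamma_\mu''(I)$ is the variance of $h_\mu$ under the input $I$.

Under (B), this variance is at most $\sigma^2/4$. Marton's inequality \cite{marton} states that, for a product distribution $p$ and any $q$, some coupling of $\bh\sim p$ and $\bh'\sim q$ satisfies
\begin{equation}
\E\sum_\mu\mathrm{Prob}(h'_\mu\ne h_\mu|\bh)^2\le2\,\mathrm{KL}(q\|p).
\end{equation}
Since $|d_\mu(\bh)|\le\sigma\,\mathrm{Prob}(h'_\mu\ne h_\mu|\bh)$, Eq.~(\ref{transport}) follows.

Under (C), the function $-\log p-|\bh|^2/(2\sigma^2)$ is convex. The Brascamp-Lieb inequality then bounds the variance by $\sigma^2$. Talagrand's inequality, in its form for strongly log-concave distributions \cite{t2}, provides a coupling with $\E|\bh'-\bh|^2\le2\sigma^2\,\mathrm{KL}(q\|p)$. Equation~(\ref{transport}) follows from Jensen's inequality.

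\section{Comparison of the two local dynamics}\label{app:aux}

The quadratic forms of $\Lt$ and $\Lc_G$ weight $(\partial_iu)^2$ by $\E[\chi_i|\bv_{\neg i}]$ and by $\Var(v_i|\bv_{\neg i})$, respectively. The first weight is at most the second, by the law of total variance.

For the converse, let $y_i=b_i+\sum_{j\ne i}(W_i\cdot W_j)v_j$, so that $\Var(v_i|\bv_{\neg i})=\cosh^{-2}y_i$. The distribution $P(\bh|\bv_{\neg i})$ is a Gaussian with mean $\sum_{j\ne i}v_jW_j$ and identity covariance, reweighted by $\cosh(b_i+W_i\cdot\bh)$. With $y$ a Gaussian variable of mean $y_i$ and variance $|W_i|^2$, Jensen's inequality gives
\begin{equation}
\E[\chi_i|\bv_{\neg i}]=\frac{\E[1/\cosh y]}{\E\cosh y}\ge\frac1{(\E\cosh y)^2}=\frac{e^{-|W_i|^2}}{\cosh^2y_i}.
\end{equation}
This proves Eq.~(\ref{aux}).

\section{Upper bound on the AGS gap in the Curie-Weiss model}\label{app:test}

Let $G$ be the standard Gaussian distribution function, and take the test function $u=G(aX)$. For fixed $r$, we have $P(|X|\le r)\le e^{w^2r^2/2}/Z_N\to0$. By symmetry, $\Var u\to1/4$.

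The joint distribution is $2^{-N}\phi(h)\,e^{wXh}/Z_N$. A variance is at most the mean square distance to any constant, so
\begin{equation}
\E\Var(u|h)\le\frac{\E_0\Psi(X)}{Z_N},\qquad\Psi(x)=\int dh\,\phi(h)\,e^{wxh}\,[G(ax)-G(ah)]^2 .
\end{equation}

The function $\Psi$ is even and continuous. For $x\ge0$, write $\phi(h)e^{wxh}=e^{w^2x^2/2}\phi(h-wx)$. Use $[G(ax)-G(ah)]^2\le e^{-a^2x^2}+\mathbf 1_{h<0}+e^{-a^2h^2}$, which follows from $1-G(y)\le e^{-y^2/2}$ for $y\ge0$. Integrating over $h$ gives
\begin{equation}
\Psi(x)\le e^{(2-w^2)x^2/2}+1+e^{w^2x^2/(4w^2-2)} .
\end{equation}
As $w>1$, the right side is at most $3e^{cx^2}$ for some $c<1/2$. For $0<c'<1/2$, the bound $\E_0e^{tX}\le e^{t^2/2}$ implies $\E_0e^{c'X^2}\le(1-2c')^{-1/2}$. Hence $\Psi(X)$ is uniformly integrable, and the central limit theorem gives $\E_0\Psi(X)\to\int\phi\,\Psi$.

To compute this limit, let $\zeta$ be a standard Gaussian variable and $F(\zeta)=G(a(wh+\zeta))$. Since $1+a^2=w^2$, we have $\E F=G(ah)$. Integrating first over $x$,
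\begin{equation}
\int\phi\,\Psi=\int\frac{dh}{\sqrt{2\pi}}\;e^{a^2h^2/2}\,\Var F .
\end{equation}
The Hermite expansion gives $\Var F=\int_0^1dr\,\E[F'(\zeta)F'(\zeta_r)]$, where $\zeta_r$ is a standard Gaussian variable with correlation $r$ with $\zeta$. The integrand is a Gaussian convolution:
\begin{equation}
\E[F'(\zeta)F'(\zeta_r)]=\frac{a^2}{2\pi\sqrt{w^4-a^4r^2}}\exp\Big(-\frac{a^2w^2h^2}{w^2+a^2r}\Big).
\end{equation}
The integral over $h$ is again Gaussian, and
\begin{equation}
\int\phi\,\Psi=\int_0^1\frac{a\,dr}{2\pi(w^2-a^2r)}=\frac{\log w^2}{2\pi a}.
\end{equation}
The variational bound $1-\lambda_1\le\E\Var(u|h)/\Var u$ gives the first estimate in Eq.~(\ref{onesided}).

\section{Lower bound on the Glauber gap for bi-modal distributions}\label{app:hardy}

The first two models of Section~\ref{sec:bimodal} have $P(\bv)\propto e^{V(S)}$, with $V$ even, convex and zero at the origin. Explicitly, $V(s)=w^2s^2/(2N)$ or $V(s)=\log\cosh(\delta s)$.

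We first reduce the problem to the total magnetization, by a standard monotonicity argument (see e.g.\ \cite{dlp}). Convexity of $V$ makes Glauber dynamics monotone, so $e^{-t\Lc_G}$ preserves increasing functions. The increasing functions span all observables, hence one of them, $u_0$, has a nonzero projection on the eigenspace of $\gamma_1$. This projection is the limit of $e^{\gamma_1t}e^{-t\Lc_G}(u_0-\E u_0)$, so it is increasing and not constant. Averaging it over permutations and taking its odd part gives a nonzero odd eigenfunction $u(S)$.

For even $s\ge0$, the equilibrium flux from $s$ to $s+2$ is $J_s\ge p_s(N-s)/4$, because each negative spin flips at rate at least $1/2$. We have $\langle u,\Lc_Gu\rangle=2\sum_{s\ge0}J_s[u(s+2)-u(s)]^2$ and $u(0)=0$. The Cauchy-Schwarz inequality gives $u(s')^2\le\frac12\langle u,\Lc_Gu\rangle\sum_{0\le s<s'}1/J_s$ for $s'>0$. Averaging over $s'$,
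\begin{equation}\label{hardy}
\frac1{\gamma_1}\le\sum_{0\le s<N}\frac{4\,P(S>s)}{(N-s)\,p_s},
\end{equation}
where all sums run over even $s$.

By Stirling's formula, $p_s=\exp(-N[f(s/N)-f(m^*)]+O(\log N))$ uniformly in $s$. The free energy $f$ decreases strictly on $[0,m^*]$ and increases on $[m^*,1]$, with $m^*=\tanh\delta$ in the binary model. Fix a small $\eta\in(0,m^*)$. The terms with $s\ge\eta N$ in Eq.~(\ref{hardy}) sum to at most $e^{N[f(\eta)-f(m^*)]+O(\log N)}$, which is exponentially smaller than $1/p_0$.

For $s<\eta N$ we use $P(S>s)\le1/2$ and
\begin{equation}
\frac{\binom{N}{N/2}}{\binom{N}{(N+s)/2}}=\prod_{j=1}^{s/2}\Big(1+\frac{2j-1}{N/2-j+1}\Big)\le\exp\frac{s^2}{2N(1-\eta)} .
\end{equation}
Therefore
\begin{equation}\label{hardy2}
\frac1{\gamma_1}\le\frac{2+o(1)}{(1-\eta)\,Np_0}\sum_{0\le s<\eta N}\exp\Big(\frac{s^2}{2N(1-\eta)}-V(s)\Big).
\end{equation}

In the Curie-Weiss model, $p_0=(1+o(1))\sqrt{2/(\pi N)}/Z_N$. The sum is at most $1+\frac12\sqrt{\pi N/2}\,/a_\eta$, with $a_\eta^2=w^2-1/(1-\eta)$. Letting $N\to\infty$ and then $\eta\to0$ gives the second estimate in Eq.~(\ref{onesided}).

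In the binary model, choose $\eta\le1/10$ with $\eta/(1-\eta)\le\delta$. Each term of the sum is then at most $2e^{-\delta s/2}$, so the sum is at most $2/(1-e^{-\delta})$. For large $N$, Eq.~(\ref{hardy2}) gives $\gamma_1\ge Np_0(1-e^{-\delta})/5$.

\end{document}
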